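\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp decay of the Neumann data for cubic NLS]{On the Sharp Decay of
the Neumann Data for the Defocusing Cubic NLS Equation on the Half-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To solve the Dirichlet problem for the cubic NLS equation on the half-line
by the Fokas method, one needs to know that the unprescribed Neumann data
decay in time. A theorem of Antonopoulou and Kamvissis asserts decay faster
than $t^{-2}$ in the defocusing case, for zero initial data and
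polynomially decaying Dirichlet data. We show that this is false, even for
smooth, compactly supported Dirichlet data. We give a short proof of the
correct rate, $t^{-3/2}$, under weaker hypotheses and for data of any size,
and we compute the leading coefficient. In particular the Neumann data are
integrable, which was the purpose of the original theorem. The proof uses
Gronwall's lemma for the Lax pair and one residue calculation.
\end{abstract}

\maketitle

\section{Introduction}

The transform method of Fokas \cite{F} carries inverse scattering over to
initial-boundary value problems. For the cubic nonlinear Schr\"odinger
equation (NLS) on the half-line it was developed by Fokas, Its and Sung
\cite{FIS}. The resulting Riemann--Hilbert problem is built from both the
Dirichlet and the Neumann data, although only one of them can be prescribed.
On an infinite time interval, the decay of the other has to be proved.

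We study this question for the defocusing equation
\begin{equation}\label{nls}
\ii q_t+q_{xx}-2|q|^2q=0,\qquad x>0,\quad t>0,
\end{equation}
with the data
\begin{equation}\label{ic}
q(x,0)=0,\qquad q(0,t)=Q(t),\qquad Q\in C^2[0,\infty),\quad Q(0)=0.
\end{equation}
By a theorem of Carroll and Bu \cite{CB}, this problem has a unique solution
\[
q\in C^1([0,\infty);L^2(0,\infty))\cap C^0([0,\infty);H^2(0,\infty)).
\]
This is the only result on NLS that we take from the literature. The Neumann
data $P(t):=q_x(0,t)$ form a continuous function.

The main theorem of Antonopoulou and Kamvissis \cite[Theorem 3.8]{AK1}
assumes that $Q$, $Q'$, $Q''$ are $\mathcal O(t^{-\alpha})$,
$\mathcal O(t^{-\beta})$, $\mathcal O(t^{-\gamma})$ respectively, with
$\alpha,\beta>5/2$ and $\gamma>1/2$. Its conclusion is
\begin{equation}\label{claim}
P(t)=\mathcal O(t^{-\delta}),\qquad
\delta=\min\Big\{\frac{\alpha+\beta-1}{2},\ \frac{4\alpha-1}{4}\Big\}>2.
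\end{equation}
From this they deduce that $P\in L^1(0,\infty)$, the condition they need for
the Fokas method, and they state that $P$ is in the Schwartz class when $Q$
is. Non-zero initial data are considered in \cite{AK2}, and the last two
conclusions are restated in the recent survey \cite[Theorem 2.1]{AK3}.

\emph{The estimate \eqref{claim} is false, so the theorem cannot be proved
as stated.} The linear equation $\ii q_t+q_{xx}=0$ shows what to expect.
There
\[
P(t)=-\frac{e^{-\ii\pi/4}}{\sqrt\pi}\int_0^t\frac{Q'(s)}{\sqrt{t-s}}\,ds,
\]
which has exact order $t^{-3/2}$ when $Q$ has compact support and
$\int Q\neq0$. We prove that the nonlinear problem behaves in the same way.

\subsection{Main results and strategy}
Our only decay assumption is
\begin{equation}\label{hyp}
|Q(t)|+|Q'(t)|\le C(1+t)^{-\sigma}\qquad\text{for some }\sigma>1.
\end{equation}
The main result, Theorem \ref{main}, is that
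\[
|P(t)|\le C(1+t)^{-\min\{\sigma,\,3/2\}}.
\]
The hypotheses of \cite{AK1} give \eqref{hyp} with $\sigma>5/2$. They
therefore imply \eqref{claim} with $3/2$ in place of $\delta$, and also
$P\in L^1$. In Section 4 we find the limit of $t^{3/2}P(t)$ and show that it
is non-zero for some $Q\in C_c^\infty(0,\infty)$. Thus $3/2$ is the best
possible exponent under those hypotheses, whatever $\alpha,\beta,\gamma$ are.

The argument of \cite{AK1} goes through a virial identity, the decay of $q$
in $L^4$, and energy estimates for the equation satisfied by $q_t$. We need
none of these, and we do not use inverse scattering. The steps are as
follows.
\begin{enumerate}
\item We bound the mass and $\|P\|_{L^2}$, and introduce an eigenfunction
of the Lax pair with boundary value $(b,a)$ (Section 2).
\item We bound $a$ and $b$, uniformly in time, on a slightly tilted line
through the origin of the spectral $k$-plane (Proposition \ref{bounds}).
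\item The Wronskian of the eigenfunctions at $k$ and $-k$ solves an ODE that
is damped on this line and whose forcing is proportional to $Q$
(Proposition \ref{duhamel}).
\item Cauchy's theorem recovers $P$ from this Wronskian
(Proposition \ref{trace}).
\end{enumerate}

Several ingredients are known. Lemma \ref{energy} is the defocusing case of
\cite[Theorem 2.1]{AK1}, which builds on \cite{CB} and
\cite[Appendix D]{FIS}; we include its short proof. The Lax pair is that of
Zakharov and Shabat \cite{ZS}, normalized as in \cite{FIS}. Identity
\eqref{lagrange} and the Riccati expansion in Proposition \ref{trace} are
standard in Weyl theory. The elimination of $P$ by pairing $k$ with $-k$
goes back to Fokas \cite{F89} and to Degasperis, Manakov and Santini
\cite{DMS}. Integral formulas for $P$ in terms of eigenfunctions appear in
\cite{DMS,BFS,FL}, and \eqref{formula} is a variant of them. What is new, to
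our knowledge, is the time-uniform estimate of step (2), which turns such a
formula into a decay theorem for large data. The quantity $N$ used there was
suggested by the total spin of the gauge-equivalent spin chain,
cf.\ \cite{ZT}.

\section{General estimates}

From now on $q$ solves \eqref{nls}--\eqref{ic} and \eqref{hyp} holds. In
particular $Q,Q'\in L^1\cap L^\infty$. We write $\|\cdot\|$ for the
$L^2(0,\infty)$ norm in $x$, and $\|\cdot\|_p$ for the $L^p(0,\infty)$ norm
in $t$. Constants $C$ may depend on $Q$ and $\sigma$, but not on $t$ or $k$.

\begin{lemma}\label{energy}
Let $d=(\|Q\|_2\|Q'\|_2)^{1/2}$. Then $\|P\|_2\le 3d+\|Q\|_4^2$, and there
is $M\ge1$ such that $\|q(\cdot,t)\|^2\le M$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Equation \eqref{nls} and integration by parts give the balance laws
\begin{align*}
\frac{d}{dt}\|q\|^2&=2\im(\bar QP),\\
\frac{d}{dt}\int_0^\infty\big(|q_x|^2+|q|^4\big)dx&=-2\re(\bar Q'P),\\
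\frac{d}{dt}\im\int_0^\infty\bar qq_x\,dx&=|P|^2-|Q|^4-\im(\bar QQ').
\end{align*}
(To avoid $q_{xt}$ in the last two, integrate by parts in the difference
quotients.) Put $X=\|P\|_{L^2(0,t)}$. The first two laws give
$\|q\|^2\le2X\|Q\|_2$ and $\|q_x\|^2\le2X\|Q'\|_2$ at time $t$. The third
then gives
\[
X^2\le\|q\|\|q_x\|+\|Q\|_4^4+d^2\le2dX+\|Q\|_4^4+d^2.
\]
Hence $X\le3d+\|Q\|_4^2$, and both claims follow.
\end{proof}

For $k=\xi+\ii\eta\in\mathbb C$, set
\[
U=\begin{pmatrix}-2\ii k&q\\ \bar q&0\end{pmatrix},\qquad
V=\begin{pmatrix}-4\ii k^2-\ii|q|^2&2kq+\ii q_x\\
2k\bar q-\ii\bar q_x&\ii|q|^2\end{pmatrix}.
\]
Multiplying out shows that \eqref{nls} is equivalent to $U_t-V_x+UV-VU=0$.
Define $\mu=(\mu_1,\mu_2)^T$ by
\[
\mu_t=V\mu,\qquad \mu(x,0,k)=(0,1)^T.
\]
Apart from the constant $-4\ii k^2$, the entries of $V$ are continuous in
$t$ with values in the algebra $H^1(0,\infty)$. So this is a linear ODE for
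$\mu-(0,1)^T$ in $H^1$, and $\mu-(0,1)^T\in C^1([0,\infty);H^1)$ for
\emph{every} $k\in\mathbb C$. In particular $\mu\to(0,1)^T$ as
$x\to\infty$. Put
\[
b(t,k)=\mu_1(0,t,k),\qquad a(t,k)=\mu_2(0,t,k),\qquad
N(t,k)=\|\mu_1(\cdot,t,k)\|^2 .
\]
The functions $a$ and $b$ are entire in $k$, because they solve
\begin{equation}\label{ode}
\begin{aligned}
b_t&=-(4\ii k^2+\ii|Q|^2)b+(2kQ+\ii P)a,&\qquad b(0,k)&=0,\\
a_t&=\ii|Q|^2a+(2k\bar Q-\ii\bar P)b,& a(0,k)&=1.
\end{aligned}
\end{equation}

\begin{lemma}\label{eigen}
For all $k\in\mathbb C$ we have $\mu_x=U\mu$, and
\begin{gather}
|a|^2-|b|^2=1+4\eta N,\label{lagrange}\\
|a|^2\le2+2MN.\label{aN}
\end{gather}
If $\eta\ne0$, then
\begin{equation}\label{Nt}
N_t=-4\xi|b|^2-2\im(\bar Q\bar ab),\qquad N(0,k)=0.
\end{equation}
\end{lemma}

\begin{proof}
The function $R=\mu_x-U\mu$ belongs to $C^1([0,\infty);L^2)$. It vanishes at
$t=0$ because $q(x,0)=0$, and it satisfies
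$R_t=VR-(U_t-V_x+UV-VU)\mu=VR$. Hence $R=0$. It follows that
\begin{equation}\label{xder}
\big(|\mu_2|^2-|\mu_1|^2\big)_x=-4\eta|\mu_1|^2,\qquad
(\mu_2)_x=\bar q\mu_1 .
\end{equation}
Integrating over $x>0$ gives \eqref{lagrange} and $|a-1|\le\sqrt{MN}$, hence
\eqref{aN}. Finally, \eqref{ode} gives
\[
\big(|a|^2-|b|^2\big)_t=-16\xi\eta|b|^2-8\eta\im(\bar Q\bar ab),
\]
and \eqref{Nt} follows from \eqref{lagrange}.
\end{proof}

\section{Decay of the Neumann data}

The unknown function $P$ does not occur in \eqref{Nt}, and the first term on
its right side is non-positive for $\xi\ge0$. These two facts give bounds
that are uniform in time.

\begin{prop}\label{bounds}
There is $\theta\in(0,\pi/4]$ such that, for the closed half-plane
$\Omega=\{k:\im(e^{\ii\theta}k)\ge0\}$ and all $t\ge0$,
\begin{align}
|a|&\ge\tfrac12,& |b|&\le C|a| &&\text{in }\Omega,\label{inside}\\
|a|&\le C,& |b|&\le\frac{C}{1+|k|} &&\text{on }\partial\Omega.\label{edge}
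\end{align}
\end{prop}

\begin{proof}
\emph{The sector $0<|\eta|\le\xi$.} If $\xi\le1$, then
$|a|^2+|b|^2\le C(1+N)$ by \eqref{lagrange} and \eqref{aN}, so \eqref{Nt}
gives $N_t\le C|Q|(1+N)$. If $\xi\ge1$, then
\[
N_t\le-4\xi|b|^2+2|Q||a||b|\le\frac{|Q|^2|a|^2}{4\xi}
\le\frac{C|Q|^2}{\xi}(1+N).
\]
In both cases Gronwall's lemma yields $N\le C_0/(1+\xi)$, with $C_0$
independent of $t$ and $k$. By \eqref{aN} and \eqref{lagrange},
\begin{equation}\label{sector}
|a|+|b|\le C\qquad\text{for }0<|\eta|\le\xi .
\end{equation}
Choose $\theta\in(0,\pi/4]$ with $4C_0\tan\theta\le3/4$. For
$-\theta\le\arg k<0$ we then have $|a|^2\ge1-4|\eta|N\ge1/4$. For $\eta\ge0$
we have $|a|^2\ge1+|b|^2$. Together with \eqref{sector}, this proves
\eqref{inside}.

\emph{The ray $\arg k=\pi-\theta$.} Here $|b|<|a|$, and we claim that
$|a|\le C$. If $\eta\ge M$, then $1+4MN\le|a|^2\le2+2MN$, so $2MN\le1$ and
$|a|^2\le3$. If $\eta\le M$, then $|k|\le C$, and we compare $k$ with its
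mirror image $-\bar k$. Put
\[
\tilde a=\overline{a(t,-\bar k)},\qquad \tilde b=\overline{b(t,-\bar k)},
\qquad w=a\tilde a-b\tilde b .
\]
Since $\arg(-\bar k)=\theta$, we have $|\tilde a|+|\tilde b|\le C$ and
$|\tilde a|^2-|\tilde b|^2\ge1$. Hence
$|w|\ge|a|(|\tilde a|-|\tilde b|)\ge|a|/C$. By \eqref{ode},
\[
w_t=4k(\bar Qb\tilde a-Qa\tilde b),\qquad w(0)=1.
\]
Thus $|w_t|\le C|Q||w|$. So $w$ is bounded, and the claim follows.

\emph{The line $\partial\Omega$.} We now know that $|a|+|b|\le C$ on both
halves of this line. Moreover
\begin{equation}\label{damp}
\re(4\ii k^2)=\omega|k|^2\quad\text{on }\partial\Omega,\qquad
\omega:=4\sin2\theta>0.
\end{equation}
The first equation of \eqref{ode} and the Cauchy--Schwarz inequality give
\[
|b|\le C\int_0^te^{-\omega|k|^2(t-s)}\big(|k||Q(s)|+|P(s)|\big)ds
\le\frac{C(\|Q\|_\infty+\|P\|_2)}{|k|},
\]
which completes the proof of \eqref{edge}.
\end{proof}

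Let $\Gamma=\{re^{-\ii\theta}:r\ge0\}$, oriented away from the origin. For
$k\in\Gamma$ write $a_\pm=a(t,\pm k)$ and $b_\pm=b(t,\pm k)$, and define
\[
A=a_+a_-,\qquad B=b_+b_-,\qquad G=QA-\bar QB,\qquad
E=k\Big(\frac{b_+}{a_+}-\frac{b_-}{a_-}\Big)+\ii Q.
\]
By Proposition \ref{bounds},
\begin{equation}\label{AB}
\tfrac14\le|A|\le C,\qquad |B|\le C(1+|k|)^{-2},\qquad |G|\le C|Q|.
\end{equation}

\begin{prop}\label{duhamel}
For $k\in\Gamma$ and $t\ge0$,
\begin{equation}\label{low}
E(t,k)=\ii Q(t)+\frac{4k^2}{A(t,k)}\int_0^te^{-4\ii k^2(t-s)}G(s,k)\,ds.
\end{equation}
If moreover $|k|\ge1$, then
\begin{equation}\label{high}
|E(t,k)|\le C(1+t)^{-\sigma}|k|^{-2}.
\end{equation}
\end{prop}

\begin{proof}
Let $D=a_-b_+-a_+b_-$, so that $AE=kD+\ii QA$. When $D$ is differentiated
using \eqref{ode}, the terms containing $P$ cancel:
\[
D_t+4\ii k^2D=4kG,\qquad D(0,k)=0.
\]
This gives \eqref{low}. It also gives
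\[
(AE)_t+4\ii k^2AE=\ii(QA)_t-4k^2\bar QB,\qquad E(0,k)=0.
\]
Let $|k|\ge1$. By \eqref{ode} and \eqref{edge}, $|A_t|\le C(1+|P|/|k|)$. So
at time $s\le t$ the right side of the last differential equation has
modulus at most $C(1+s)^{-\sigma}(1+|P(s)|/|k|)$. Also
\[
(1+s)^{-\sigma}\le(1+t)^{-\sigma}(1+t-s)^{\sigma}
\le C(1+t)^{-\sigma}e^{\omega|k|^2(t-s)/2}.
\]
Therefore, by \eqref{damp} and \eqref{AB},
\[
|E(t,k)|\le C(1+t)^{-\sigma}\int_0^te^{-\omega|k|^2(t-s)/2}
\Big(1+\frac{|P(s)|}{|k|}\Big)ds .
\]
Since $P\in L^2$, the integral is at most $C|k|^{-2}$.
\end{proof}

\begin{prop}\label{trace}
For every $t\ge0$,
\begin{equation}\label{formula}
P(t)=\frac{4\ii}{\pi}\int_\Gamma E(t,k)\,dk .
\end{equation}
\end{prop}

\begin{proof}
Fix $t$ and let $h(k)=kb/a+\ii Q/2$, so that $E(t,k)=h(k)+h(-k)$. By
Proposition \ref{bounds}, $h$ is analytic and $\mathcal O(1+|k|)$ in
$\Omega$, and bounded on $\partial\Omega$. By the Phragm\'en--Lindel\"of
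principle it is bounded in $\Omega$. For $\kappa>0$ the residue theorem
gives
\begin{equation}\label{cauchy}
\int_\Gamma\frac{\kappa^2E(t,k)}{k^2+\kappa^2}\,dk
=\int_{\partial\Omega}\frac{\kappa^2h(k)}{k^2+\kappa^2}\,dk
=\pi\kappa\,h(\ii\kappa).
\end{equation}
On $\Gamma$ we have $\re k^2\ge0$, and $E$ is integrable by \eqref{high}. By
dominated convergence, the left side tends to $\int_\Gamma E\,dk$ as
$\kappa\to\infty$.

For the right side take $k=\ii\kappa$. By \eqref{xder},
$|\mu_2|^2-|\mu_1|^2\ge1$ for all $x$. So $m=\mu_1/\mu_2$ satisfies $|m|<1$
and $m_x=2\kappa m+q-\bar qm^2$, whence
\[
m(x)=-\int_x^\infty e^{-2\kappa(y-x)}\big(q-\bar qm^2\big)(y)\,dy.
\]
This shows first that $|m|\le\sup_x|q|/\kappa$. Since $q_x$ is bounded and
continuous in $x$, it then shows that
\[
m(0)=-\int_0^\infty e^{-2\kappa y}q\,dy+\mathcal O(\kappa^{-3})
=-\frac{Q}{2\kappa}-\frac{P}{4\kappa^2}+o(\kappa^{-2}).
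\]
Hence the right side of \eqref{cauchy} tends to $-\ii\pi P/4$.
\end{proof}

The main theorem follows by combining the last two propositions.

\begin{theorem}\label{main}
Let $q$ be the solution of \eqref{nls}--\eqref{ic}, and suppose that
$|Q(t)|+|Q'(t)|=\mathcal O(t^{-\sigma})$ as $t\to\infty$, for some
$\sigma>1$. Then
\[
|q_x(0,t)|\le C(1+t)^{-\min\{\sigma,\,3/2\}}\qquad\text{for all }t\ge0.
\]
In particular, $\int_0^\infty|q_x(0,t)|\,dt<\infty$.
\end{theorem}

\begin{proof}
In \eqref{formula}, use \eqref{low} on $\Gamma_1=\Gamma\cap\{|k|\le1\}$ and
\eqref{high} on the rest of $\Gamma$. This gives
\begin{equation}\label{final}
P(t)=\frac{16\ii}{\pi}\int_0^t\!\int_{\Gamma_1}k^2e^{-4\ii k^2(t-s)}
\frac{G(s,k)}{A(t,k)}\,dk\,ds+\mathcal O\big((1+t)^{-\sigma}\big).
\end{equation}
By \eqref{damp} and \eqref{AB}, the inner integral has modulus at most
\[
C|Q(s)|\int_0^1r^2e^{-\omega r^2(t-s)}dr\le C(1+s)^{-\sigma}(1+t-s)^{-3/2}.
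\]
So the range $s\le t/2$ contributes $\mathcal O((1+t)^{-3/2})$, and the
range $s\ge t/2$ contributes $\mathcal O((1+t)^{-\sigma})$.
\end{proof}

\section{Sharpness of the rate}

Formula \eqref{final} also gives the leading term of $P$.

\begin{theorem}\label{asym}
Under the assumptions of Theorem \ref{main} with $\sigma>3/2$, the limit
$a_\infty=\lim_{t\to\infty}a(t,0)$ exists and is non-zero, and
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{3/2}P(t)=\frac{e^{-\ii\pi/4}}{2\sqrt\pi\,a_\infty^2}
\int_0^\infty\big(Q(s)a(s,0)^2-\bar Q(s)b(s,0)^2\big)ds .
\end{equation}
\end{theorem}

\begin{proof}
For $k\in\partial\Omega$ with $|k|\le1$ we have $|a_t|\le C(|Q|+|P|)$, which
is integrable by Theorem \ref{main}. So $a(t,k)$ converges uniformly on this
segment as $t\to\infty$, and $|a_\infty|\ge1/2$. In particular
$A(t,z/\sqrt t)\to a_\infty^2$ for each $z\in\Gamma$.

In \eqref{final}, the error term and the range $s\ge t/2$ are
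$o(t^{-3/2})$. In the range $s\le t/2$, substitute $k=z/\sqrt t$ and
multiply by $t^{3/2}$. The new integrand is dominated by
$C|Q(s)||z|^2e^{-\omega|z|^2/2}$, so
\[
t^{3/2}P(t)\longrightarrow\frac{16\ii}{\pi a_\infty^2}
\int_\Gamma z^2e^{-4\ii z^2}dz\int_0^\infty G(s,0)\,ds .
\]
Rotating $\Gamma$ to the ray $\arg z=-\pi/4$ shows that the $z$-integral
equals $e^{-3\ii\pi/4}\sqrt\pi/32$.
\end{proof}

\begin{cor}\label{counter}
Let $\phi\in C_c^\infty(0,\infty)$ with $\int\phi\ne0$, and let
$Q=\eps\phi$. For every sufficiently small $\eps>0$, the function
$t^{3/2}P(t)$ has a non-zero limit as $t\to\infty$. Consequently
\eqref{claim} fails for all admissible $\alpha,\beta,\gamma$, and $P$ is not
in the Schwartz class.
\end{cor}

\begin{proof}
Let $\phi$ be supported in $[0,T]$. Lemma \ref{energy} gives
$\|P\|_2=\mathcal O(\eps)$, so at $k=0$ the coefficients of \eqref{ode} are
$\mathcal O(\eps)$ in $L^1(0,T)$. Hence $a(s,0)=1+\mathcal O(\eps)$ and
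$b(s,0)=\mathcal O(\eps)$ on $[0,T]$. The integral in \eqref{limit} is
therefore $\eps\int\phi+\mathcal O(\eps^2)$, which is non-zero for small
$\eps$.
\end{proof}

\begin{remark}
The argument of \cite{AK1} breaks down in its Theorem 3.4, where pointwise
decay of $q$ is used to conclude that $\|q(\cdot,t)\|\to0$. In fact the mass
is constant once $Q$ has vanished, and in Corollary \ref{counter} this
constant is positive, since $P(t)\ne0$ for large $t$. The proofs of Theorems
3.8 and 3.9 of \cite{AK1}, and the alternative proof of integrability in its
Appendix, all use that step.
\end{remark}

\section{Conclusions}

For the defocusing equation with zero initial data, the Neumann data are
integrable as soon as $Q$ and $Q'$ decay like $t^{-\sigma}$ with $\sigma>1$.
No smallness and no decay of $Q''$ is needed. The rate improves with
$\sigma$ up to $t^{-3/2}$. For $\sigma>3/2$, faster decay occurs only when
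the integral in \eqref{limit} vanishes.

We have not treated non-zero initial data or the focusing equation, which
are the subjects of \cite{AK2} and \cite[Section 4]{AK1}. The condition
$q(x,0)=0$ is what makes $\mu$ entire in $k$, and the defocusing sign is
what keeps $a$ away from zero in \eqref{lagrange}.

\end{document}
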